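# Thermodynamic limits and order of the self-organization transition in one-dimensional gases with cavity-mediated interactions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study one-dimensional Bose and Fermi gases with an infinite-range cavity interaction in continuous space. For repulsion of fixed strength, we prove that the thermodynamic limit is the same gas in a static lattice of half the cavity wavelength, at any contact coupling and density. We also obtain the exact leading correction to the energy, which grows as $\sqrt N$. The density modulation therefore survives, and fermions at two particles per wavelength are incompressible. For attraction with Kac scaling, we prove bounds showing that the self-organization threshold differs between Bose and Fermi gases. At one particle per wavelength we derive the onset from the exact sine-Gordon vacuum energy. Strongly repulsive bosons order at a finite coupling, with exponent $(2-K)/(2K-2)$, where $K$ is the Luttinger parameter. For $4/3<K\le 3/2$ the transition is first order.

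## I. Introduction

Atoms that scatter light into a common cavity mode interact with one another at any distance [1]. This interaction drives self-organization in Bose gases [2] and in Fermi gases [3]. In one dimension it acts on a fluid whose response to a periodic potential depends strongly on the contact repulsion [4].

For attractive interactions with Kac scaling, a self-consistent static field is known to give the exact thermodynamic limit [5]. The threshold is known for a condensate [6] and for ideal fermions, where it vanishes at nesting and the transition can be first order at other fillings [7,8]. The order of the transition has recently been analyzed for spin chains in cavities [9]. For the interacting Bose gas, the closest work is that of Rylands *et al.* [10]. They applied the sine-Gordon model to a multimode cavity and found order at arbitrarily weak coupling for $1<K<2$. On the repulsive side, fluctuation terms are known to renormalize the on-site interaction of lattice bosons [11].

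Domínguez-Navarro, Rojo-Francàs, Juliá-Díaz and Astrakharchik [12] studied the continuum problem by quantum Monte Carlo. They extrapolated the repulsive energy linearly in $1/N$ and attributed the repulsive density modulation to finite size. With Kac scaling at unit density, they reported nearly the same attractive threshold, about $30\,\varepsilon$, for ideal bosons, interacting bosons and fermions.

Our goal is to determine these limits analytically. There are two main results. The first is a proof of the repulsive ground-state energy through order $\sqrt N$, for every contact coupling. The second is the dependence of the attractive transition on the contact coupling, including a first-order window. Both revise conclusions of Ref. [12], and the second also revises the $K>1$ conclusion of Ref. [10].

Section II defines the model. Sections III and IV treat repulsion and attraction, with proofs in the Appendices. Section V derives the order of the transition using Luttinger-liquid and Bogoliubov theory; its results are field-theoretic derivations and are not claimed as mathematical theorems. Section VI concludes.

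## II. System and Methods

### A. System Hamiltonian

We set $\hbar=m=\lambda=1$. The cavity wavevector is then $k=2\pi$, and energies are in units of $\varepsilon=\hbar^2/m\lambda^2$. On a ring of integer length $L$,

$$
H=H_0+V_0\sum_{i<j}\cos kx_i\cos kx_j,\qquad
H_0=-\frac12\sum_j\partial_j^2+g\sum_{i<j}\delta(x_i-x_j).\tag{1}
$$

The particles are bosons with $0\le g\le\infty$, or spinless fermions. We write $\rho=N/L$ and $\gamma=g/\rho$, and denote the ground-state energy by $E$.

Define

$$
C=\sum_j\cos kx_j,\qquad S=\sum_j\sin^2kx_j .
$$

Then $0\le S\le N$, $|\nabla C|^2=k^2S$, and

$$
H=H_0+\frac{V_0}{2}\,(C^2+S-N).\tag{2}
$$

### B. Static reference problems

Two problems without long-range interaction enter the results:

- $w(s)$ is the thermodynamic ground-state energy per particle of $H_0+sS$.
- $f(h)$ is the same quantity for $H_0-hC$.

Both functions are concave, and $f$ is even. Appendix A shows that the corresponding total energies differ from $Nw$ and $Nf$ by $O(N^{1/3})$.

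Let $e_{\rm kin}$ and $e_{\rm int}$ be the kinetic and contact energies per particle of $H_0$. Appendix B shows that a potential $-h\cos qx$ with $h\neq0$ strictly lowers the energy per particle. For small $h$ it lowers it by at least

$$
\frac{h^2}{q^2+24e_{\rm kin}+8e_{\rm int}}+O(h^4).\tag{3}
$$

## III. Ground-state properties for repulsive cavity-mediated interactions

### A. Energy scaling and extensivity

**Theorem 1.** *Fix $\rho$, $g$ and $V_0>0$, and put $s=V_0/2$. As $N=\rho L\to\infty$ through even values,*

$$
E=N[w(s)-s]+O(\sqrt N),\tag{4}
$$

$$
\liminf\frac1N\Big\langle\sum_j\cos2kx_j\Big\rangle\ \ge\ 1-\frac{2[w(s)-w(0)]}{s}\ >\ 0.\tag{5}
$$

*If $w$ is differentiable at $s$, put $\sigma=w'(s)$. Then the average in Eq. (5) tends to $1-2\sigma$, and*

$$
E=N[w(s)-s]+\frac k2\sqrt{\sigma V_0N}+o(\sqrt N),\qquad
\langle C^2\rangle=\frac k2\sqrt{\frac{\sigma N}{V_0}}\,[1+o(1)].\tag{6}
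$$

The proof is in Appendix C. By concavity, $w$ is differentiable except possibly at countably many points. For the ideal Bose gas it is analytic.

The term $C^2$ in Eq. (2) confines a single collective coordinate, and the $\sqrt N$ term is the zero-point energy of that coordinate, as for a plasma oscillation [13]. What remains at order $N$ is the lattice $-(V_0/2)\cos^2kx$. Contact interactions and statistics enter the correction only through $\sigma$.

For ideal bosons, $w(s)=s/2+(k^2/2)\,a_0(s/2k^2)$, where $a_0(q)=-q^2/2+7q^4/128+\cdots$ is the lowest Mathieu characteristic value [14]. At the coupling $V_0=10$ used in Ref. [12],

$$
E/N\simeq-2.540+6.91\,N^{-1/2}.\tag{7}
$$

A fit linear in $1/N$ therefore has the wrong asymptotic form.

### B. Density profile and incompressibility

By Eq. (5), the density has a nonzero Fourier component of period $\lambda/2$ for every $V_0>0$. For ideal bosons at $V_0=10$, its amplitude is about $6\%$ of the mean density.

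The modulation is thus a bulk property at fixed $V_0$. It disappears under Kac scaling because that scaling sends the lattice depth to zero. Indeed, $E+NV_0/2$ increases with $V_0$, so Eq. (4) gives $E/N\to w(0)$ whenever $V_0\to0^+$.

For fermions at $\rho=2$, the density of the phase diagram in Ref. [12], the lattice holds one particle per site. By Eq. (4), the chemical potential jumps at this density by the first band gap,

$$
\frac{k^2}{2}\,[a_1(q)-b_1(q)]_{q=V_0/4k^2}=\frac{V_0}{4}+O(V_0^3).\tag{8}
$$

This gap is nonzero for all $V_0>0$ [14]. The repulsive side of that phase diagram is therefore incompressible in the thermodynamic limit.

The lattice arises because Eq. (1) omits the terms $i=j$. A model that keeps them corresponds to $s=0$. Appendix C treats $s$ and the coefficient of $C^2$ independently, so it applies to both conventions.

## IV. Kac prescription and the thermodynamic limit

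### A. Energy

For attraction we write $V_0=-v/N$. Let $F_N(h)$ be the ground-state energy of $H_0-hC$.

**Theorem 2.** *For all $N$, $L$, $g$ and $v>0$,*

$$
-\frac k2\sqrt v\ \le\ E-\min_h\Big[F_N(h)+\frac{Nh^2}{2v}\Big]\ \le\ \frac v2 .\tag{9}
$$

The proof is in Appendix D. It follows that

$$
\lim E/N=\min_h\Big[f(h)+\frac{h^2}{2v}\Big].\tag{10}
$$

This limit is the known mean-field reduction [5]. Equation (9) adds an explicit error in the total energy that does not grow with $N$.

Differentiating Eq. (10) with respect to $v$ gives the order parameter $M=\lim\sqrt{\langle C^2\rangle}/N=|h|/v$, wherever the minimizing $|h|$ is unique.

### B. Self-organization onset

By Eq. (10), the threshold is

$$
\frac1{v_c}=\sup_{h\ne0}\frac{2[f(0)-f(h)]}{h^2}.\tag{11}
$$

We now set $\rho=1$ and compare the three systems of Ref. [12].

*Ideal bosons.* For a normalized orbital $\sum_nc_ne^{inkx}$, the Cauchy–Schwarz inequality gives

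$$
\langle\cos kx\rangle^2\le(1+|c_0|^2)\sum_{n\ne0}|c_n|^2 .
$$

The kinetic energy is therefore at least $k^2\langle\cos kx\rangle^2/4$, with equality only for the uniform orbital. Hence $f(h)>-h^2/k^2$ for $h\ne0$. Together with Eq. (3), this gives a continuous transition at $v_c=k^2/2=2\pi^2\simeq19.7$, the value of Ref. [6].

*Ideal fermions.* Here $k=2k_F$, and the filled lowest band gives

$$
f(h)-f(0)=\frac{h^2}{8\pi^2}\ln|h|+O(h^2).\tag{12}
$$

Thus $v_c=0$, as in Ref. [7], and $\ln M\simeq-4\pi^2/v$ at small $v$.

*Interacting bosons.* Let $e(\gamma)/2$ be the Lieb–Liniger energy per particle [15]. Then $e_{\rm int}=\gamma e'/2$ and $e_{\rm kin}=(e-\gamma e')/2$. Equations (3) and (11) give the rigorous bound

$$
v_c\le2\pi^2+6e(\gamma)-4\gamma e'(\gamma).\tag{13}
$$

At $\gamma=2$ we have $e\simeq1.05$ and $\gamma e'\simeq0.70$, so the right side is about $23$.

The thresholds thus depend on the system, and all three lie below $30$.

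A Gaussian estimate suggests why Ref. [12] found a common value. To lowest order in $v/N$, its pair-product ansatz multiplies the cavity-free probability density by $\exp(vC^2/Nk^2)$. The variance of $C$ is $N/2$ for both ideal gases at this density. The ansatz then becomes unstable at the same coupling, $v=k^2\simeq39$, for both.

## V. Effects of short-range interactions on the transition

### A. Energy in a weak commensurate lattice

We keep $\rho=1$ and take $0<\gamma<\infty$, so that $K>1$. At low energy, $H_0-hC$ is described by the sine-Gordon action [4,16]

$$
\mathcal A=\int d^2r\left[\frac{(\nabla\phi)^2}{2\pi K}-\frac{Bh}{c}\cos2\phi\right],\qquad \mathbf r=(x,c\tau).\tag{14}
$$

Here $c=\pi/K$ is the sound velocity. The cosine is normalized so that its correlation function at $h=0$ is $r^{-2K}/2$. The amplitude $B$ of the density oscillation is nonzero and equals $1/2\pi$ at $K=1$.

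For $K<2$, put $\xi=K/(2-K)$. The exact soliton gap and vacuum energy are [17]

$$
\Delta=\frac{2c\,\Gamma(\xi/2)}{\sqrt\pi\,\Gamma\!\big(\tfrac{1+\xi}2\big)}
\left[\frac{\pi\Gamma(1-K/2)}{\Gamma(K/2)}\,\frac{|Bh|}{2c}\right]^{1/(2-K)},\qquad
f_{\rm sing}=-\frac{\Delta^2}{4c}\tan\frac{\pi\xi}{2}.\tag{15}
$$

With $p=1+\xi=2/(2-K)$, this reads $f_{\rm sing}=D\cot(\pi p/2)|h|^p$, where $D=\Delta^2/(4c|h|^p)>0$.

Equation (15) is only the nonanalytic part of $f$. Distances of order $\lambda$ add a regular series in $h^2$. Its first coefficient is finite, because $\int d^2r\,r^{-2K}$ converges at large $r$ for $K>1$.

The operators omitted from Eq. (14) give three further kinds of nonanalytic terms:

- Shifts of $K$, $c$ and $B$ by $O(h^2)$ contribute at order $|h|^{p+2}\ln|h|$.
- The operator $h^2\cos4\phi$ contributes at order $h^2\Delta^{4K}$.
- Dimension-four operators contribute at order $\Delta^4\propto|h|^{2p}$. So does band curvature, which is odd in $\phi$ and enters at second order.

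Since $p>2$, all of these are $o(h^4)$. The function minimized in Eq. (10) is therefore

$$
f(h)-f(0)+\frac{h^2}{2v}
=\frac12\Big(\frac1v-\frac1{v_*}\Big)h^2+D\cot\frac{\pi p}{2}\,|h|^p+f_4h^4+o(h^4).\tag{16}
$$

The constants $v_*>0$ and $f_4$ are nonuniversal. For $K\ge2$ the singular term is absent at this order.

Equations (11) and (16) give $v_c>0$ at every finite $\gamma$. This differs from Ref. [10], whose atomic energy lacks the regular $h^2$ term and which obtains a solution for $K>1$ by reversing the sign of the mass term. In Eq. (14), that sign is removed by a translation through $\lambda/2$.

### B. Order of the transition

For $1<K<3/2$ we have $2<p<4$. The leading nonlinearity in Eq. (16) is then the singular term, whose sign is known exactly.

**(i) $1<K<4/3$.** Here $2<p<3$ and the cotangent is positive. A stable branch leaves $h=0$ at $v_*$, with

$$
M\simeq\frac1v\left[\frac{v_*^{-1}-v^{-1}}{pD\cot(\pi p/2)}\right]^{\beta},\qquad
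\beta=\frac{2-K}{2K-2}.\tag{17}
$$

The gap opens as $\Delta\propto(v-v_*)^{1/(2K-2)}$. This branch gives the transition unless a minimum at finite $h$ comes first. Section V C excludes that possibility at large $\gamma$.

**(ii) $4/3<K<3/2$.** Here $3<p<4$ and the cotangent is negative. At $v=v_*$, Eq. (16) is negative for small $h\neq0$. The supremum in Eq. (11) therefore exceeds $1/v_*$. The ratio in Eq. (11) tends to $1/v_*$ as $h\to0$ and to zero as $|h|\to\infty$, so the supremum is attained at a finite nonzero $h$. The order parameter jumps at $v_c<v_*$, and the transition is first order. This conclusion does not depend on the values of $v_*$ or $f_4$.

**(iii) $K=3/2$ and slightly above.** The cotangent has a pole $2/[\pi(p-4)]$. Since $f(h)$ is continuous in $\gamma$, the coefficient $f_4$ must have the opposite pole. At $K=3/2$ the two terms combine into $(2D/\pi)h^4\ln|h|$, which is negative. Just above $K=3/2$, the leading nonlinearity is $f_4h^4$, with $f_4\simeq-2D/[\pi(p-4)]<0$. The transition is first order in both cases.

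The known function $K(\gamma)$ [18] places $K=4/3$ at $\gamma\simeq12$ and $K=3/2$ at $\gamma\simeq8$.

### C. Strong and weak contact repulsion

As $K\to1$, we have $D\to1/16\pi$ and $p-2\simeq2(K-1)$. The pole of the cotangent at $p=2$ must cancel against the regular $h^2$ term. Hence

$$
f(h)-f(0)\simeq\frac{h^2}{16\pi^2(K-1)}\left[\Big(\frac{|h|}{\Lambda}\Big)^{2(K-1)}-1\right],\tag{18}
$$

where $\Lambda$ is of the order of the Fermi energy. As a check, the limit $K\to1$ reproduces Eq. (12).

By Eq. (18), the ratio in Eq. (11) decreases from $1/[8\pi^2(K-1)]$ as $|h|$ grows. Outside the small-field range, the ratio is at most $2/|h|$, because $|f'|\le1$, and so it cannot compete. The transition is continuous at large $\gamma$. Using $K-1\simeq4/\gamma$,

$$
v_c\simeq\frac{32\pi^2}{\gamma},\qquad \beta\simeq\frac{\gamma}{8}.\tag{19}
$$

For $\gamma\ll1$, the healing length is much larger than $\lambda$. The gas in the lattice is then a uniform gas with effective mass $m^*$ and coupling $g^*$ [19]. Second-order perturbation theory for the lowest band gives $m^*=1+8h^2/k^4$ and $g^*/g=1+8h^2/k^4$. The Bogoliubov energy is

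$$
f(h)=f(h)\big|_{g=0}+\frac{g^*}{2}-\frac{2}{3\pi}\sqrt{m^*g^{*3}}+O(g^2).
$$

The coefficient of $h^2$ gives

$$
v_c=2\pi^2+2\gamma-\frac{16}{3\pi}\gamma^{3/2}+O(\gamma^2).\tag{20}
$$

The quartic coefficient tends to its positive ideal-gas value $7/4k^6$, and the ideal gas has no competing minimum. The transition is therefore continuous, with $\beta=1/2$.

The threshold is thus not monotonic in $\gamma$, and the order of the transition changes at least twice. Table I collects the results.

**Table I.** Self-organization at one particle per wavelength.

| System | Threshold $v_c$ | Onset |
|---|---|---|
| Ideal bosons | $2\pi^2$ [6] | Continuous, $\beta=1/2$ |
| $\gamma\ll1$ | Eq. (20) | Continuous, $\beta=1/2$ |
| $4/3<K\le3/2$ ($8\lesssim\gamma\lesssim12$) | $0<v_c<v_*$ | First order |
| $\gamma\gg1$ | $\simeq32\pi^2/\gamma$ | Continuous, $\beta=(2-K)/(2K-2)$ |
| Fermions, or $\gamma=\infty$ | $0$ [7] | $\ln M\simeq-4\pi^2/v$ |

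## VI. Conclusions and Outlook

For fixed cavity repulsion, we have proved that the gas becomes a lattice gas of period $\lambda/2$, and we have found its $\sqrt N$ energy correction at arbitrary contact coupling. For attraction, the threshold at unit filling first rises with contact repulsion and then falls to zero. The sign change of the sine-Gordon vacuum energy at $K=4/3$ forces a first-order window.

Several points remain open. The positivity of $v_c$ for $0<\gamma<\infty$ and the order of the transition rest on the low-energy theory of Sec. V. That theory does not give the size of the jump or the weak-coupling end of the first-order segment. It also does not decide whether the continuous line reaches $K=4/3$ or ends earlier. By Eq. (10), all of these can be studied by computing $f(h)$ for the Lieb–Liniger gas in a static lattice.

## Appendix A: Convexity and boundary conditions

**Lemma 1.** *On an interval with Neumann conditions and any bounded external potential, the ground-state energy $W(n)$ is convex in the particle number $n$.*

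*Proof.* For fermions and for $g=\infty$, $W(n)$ is a sum of increasing one-particle levels. For finite $g$ we use a Perron–Frobenius argument in a rotated basis, an idea taken from spin systems [20].

Take two independent copies of the gas, with fields $a_1,a_2$ and $2n$ particles in total. The lowest energy is $\min_{n_1+n_2=2n}[W(n_1)+W(n_2)]$. By symmetrizing, choose a ground state $\Xi$ that is even under exchange of the copies.

Put $a_{1,2}=(b_1\pm ib_2)/\sqrt2$. The one-body terms remain diagonal in the species, and the contact term becomes

$$
\frac g4\int dx\left[b_1^{\dagger2}b_1^2+b_2^{\dagger2}b_2^2+4b_1^\dagger b_2^\dagger b_2b_1-b_1^{\dagger2}b_2^2-b_2^{\dagger2}b_1^2\right].
$$

The terms that change species have negative coefficients. Replacing the amplitudes of $\Xi$ in the position basis of $b_1,b_2$ by their moduli cannot raise the energy, so $|\Xi|$ is also a ground state.

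Exchange of the copies sends $b_2\to-b_2$. Hence $|\Xi|$ is supported on configurations with an even number of $b_2$ particles. The state

$$
\Big(\textstyle\int a_1^\dagger\int a_2^\dagger\Big)^n|0\rangle
=2^{-n}\Big[\big(\textstyle\int b_1^\dagger\big)^2+\big(\int b_2^\dagger\big)^2\Big]^n|0\rangle
$$

is strictly positive on all such configurations, so it overlaps $|\Xi|$. The invariant sector $n_1=n_2=n$ therefore contains a ground state. This gives $2W(n)\le W(n-1)+W(n+1)$. ∎

Now let the potential be periodic. Consider intervals that contain a whole number of periods and whose ends are centers of reflection symmetry. The Dirichlet energy is subadditive, so the thermodynamic energy density $\mathcal W(\rho)$ exists and is convex [21]. It is finite, hence locally Lipschitz.

**Lemma 2.** *For $n/\ell$ in a compact subset of $(0,\infty)$, the Dirichlet, Neumann and periodic ground-state energies on a length $\ell$ all equal $\ell\,\mathcal W(n/\ell)+O(\ell^{1/3})$.*

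*Proof.* The periodic energy lies between the other two. Placing Dirichlet intervals side by side gives the first inequality below. Cutting a long interval into Neumann cells and using Lemma 1 gives the second:

$$
W^{\rm Dir}(n,\ell)\ \ge\ \ell\,\mathcal W(n/\ell)\ \ge\ W^{\rm Neu}(n,\ell).\tag{A1}
$$

For the reverse comparison we use a standard reflection construction [21]. Let $d\le\ell/2$ be a multiple of the period. Extend the Neumann ground state evenly in each coordinate to $[-d,\ell+d]$, and multiply it by $\prod_ju(x_j)$. Here $u(x)=\cos[\pi(x-d)/4d]$ on $[-d,d]$, with the mirror profile at the other end and $u=1$ in between.

Since $u(x)^2+u(-x)^2=1$, the norm and the external energy are unchanged, and the kinetic cross terms cancel. Since $u(x)^4+u(-x)^4\le1$, the contact energy does not increase. Therefore

$$
W^{\rm Dir}(n,\ell+2d)\le W^{\rm Neu}(n,\ell)+\frac{\pi^2n}{32d^2}.\tag{A2}
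$$

Apply Eq. (A2) at lengths $\ell$ and $\ell-2d$, and combine it with Eq. (A1). The errors are $O(d+\ell/d^2)$. Taking $d\sim\ell^{1/3}$ completes the proof. ∎

## Appendix B: Deformation of the ground state

Move every particle by a smooth map $x\mapsto y(x)$ of the ring, with $J=y'>0$. The transformed state has amplitude $\Psi\prod_jJ(x_j)^{-1/2}$. A change of variables gives its energy,

$$
\langle H_0\rangle=\frac12\sum_j\int J_j^{-2}\Big|\partial_j\Psi-\frac{J_j'}{2J_j}\Psi\Big|^2
+g\sum_{i<j}\int J_i^{-1}\delta(x_i-x_j)|\Psi|^2,\tag{B1}
$$

where $J_j=J(x_j)$.

Let $\Psi$ be a ground state of $H_0$ with definite momentum, and take $y=x-(\zeta/q)\sin qx$. The cross term in Eq. (B1) vanishes because the density is uniform. Averaging $J=1-\zeta\cos qx$ over a period, the energy per particle rises by

$$
\zeta^2\Big(\frac32e_{\rm kin}+\frac12e_{\rm int}+\frac{q^2}{16}\Big)+O(\zeta^4).
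$$

Meanwhile $\langle\cos qx\rangle=\zeta/2+O(\zeta^3)$. The potential $-h\cos qx$ therefore produces a strict gain for every $h\ne0$, and optimizing $\zeta$ gives Eq. (3). This is the variational form of the third-moment sum rule [22].

## Appendix C: Proof of Theorem 1

Fix $s$ and $\kappa>0$. Define

$$
H_\kappa=H_0+sS+\frac\kappa2C^2,\qquad R=H_0+sS-Nw(s),
$$

and let $E_\kappa$ be the ground-state energy of $H_\kappa$. For $s=V_0/2$ we have $E=E_{V_0}-sN$.

We repeatedly use one identity. If $\Phi$ is an eigenfunction of $H'=H_0+\text{potential}$ with energy $E'$, and $A$ is a real symmetric Lipschitz function, then

$$
\langle A\Phi|H'-E'|A\Phi\rangle=\tfrac12\langle\Phi|\,|\nabla A|^2\,|\Phi\rangle.\tag{C1}
$$

**Control of $S$.** Lemma 2 gives $R\ge-O(N^{1/3})$. Applied at $s\pm\eta$ for fixed $\eta>0$, it also gives the operator inequalities

$$
N\sigma_--\frac{R+O(N^{1/3})}{\eta}\ \le\ S\ \le\ N\sigma_++\frac{R+O(N^{1/3})}{\eta},\tag{C2}
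$$

where

$$
\sigma_+=\frac{w(s)-w(s-\eta)}{\eta},\qquad \sigma_-=\frac{w(s+\eta)-w(s)}{\eta}.
$$

At a point of differentiability, both tend to $\sigma$ as $\eta\to0$. We always take this limit after $N\to\infty$. Moreover $\sigma>0$, because $w$ is concave, nondecreasing and unbounded above.

**Upper bound.** Cut the ring at $x=1/4$ and $x=1/4+L/2$. On one half, place the Dirichlet ground state of $H_0+sS$ with $N/2$ particles. On the other half, place its image under $x\mapsto1/2-x$. Call the (anti)symmetrized product $\Phi$. By Lemma 2, its energy is $Nw(s)+O(N^{1/3})$.

The reflection preserves $S$ and reverses $C$. In the state $\Phi$, the variable $C$ is therefore the difference of two independent, identically distributed variables. Its characteristic function $\varphi(t)$ is nonnegative. Hence

$$
Z(\alpha)=\langle e^{-\alpha C^2}\rangle_\Phi=\frac1{\sqrt{4\pi\alpha}}\int dt\,e^{-t^2/4\alpha}\varphi(t)
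$$

has the property that $\sqrt\alpha\,Z(\alpha)$ is nondecreasing. In the trial state $\Psi=Z^{-1/2}e^{-\alpha C^2/2}\Phi$, this implies

$$
\langle C^2\rangle=-\frac{Z'}{Z}\le\frac1{2\alpha},\qquad
\langle e^{\alpha C^2/2}\rangle=\frac{Z(\alpha/2)}{Z(\alpha)}\le\sqrt2 .\tag{C3}
$$

Equation (C1), applied on the cut ring, gives

$$
E_\kappa-Nw(s)\le\frac{\alpha^2k^2}{2}\langle C^2S\rangle+\frac{\kappa}{4\alpha}+O(N^{1/3}).\tag{C4}
$$

With $S\le N$ and $\alpha\propto N^{-1/2}$, the right side is $O(\sqrt N)$. This proves Eq. (4).

It also shows that every ground state of $H_\kappa$ satisfies

$$
\langle R\rangle=O(\sqrt N),\qquad \kappa\langle C^2\rangle=O(\sqrt N),\qquad \langle H_0\rangle=O(N).\tag{C5}
$$

Since $\sum_j\cos2kx_j=N-2S$, Eq. (C2) with $\eta=s$ gives the first inequality in Eq. (5). The second states that $w(s)<w(0)+s/2$, which is Appendix B with $q=2k$. At a point of differentiability, Eqs. (C2) and (C5) give $\langle S\rangle/N\to\sigma$.

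To obtain the sharp constant, apply Eq. (C1) to the vector $C\Psi$ built from the trial state:

$$
\langle C\Psi|R|C\Psi\rangle=O(N^{1/3})\langle C^2\rangle+\frac{k^2}{2}\langle(1-\alpha C^2)^2S\rangle=O(N).
$$

The last step uses Eq. (C3). Evaluating Eq. (C2) in $C\Psi$ then gives $\langle C^2S\rangle\le[\sigma+o(1)]N/2\alpha$. Choosing $\alpha=k^{-1}\sqrt{\kappa/\sigma N}$ in Eq. (C4), we obtain

$$
E_\kappa-Nw(s)\le\frac k2\sqrt{\sigma\kappa N}+o(\sqrt N).\tag{C6}
$$

**Lower bound.** Now let $\Psi$ be a ground state of $H_\kappa$. Since $|\nabla\sqrt S|^2\le k^2$ and $C^2\ge0$, Eq. (C1) gives

$$
\langle\sqrt S\,\Psi|R|\sqrt S\,\Psi\rangle\le[E_\kappa-Nw(s)]\langle S\rangle+\frac{k^2}{2}\le O(N^{3/2}).
$$

Evaluating Eq. (C2) in $\sqrt S\,\Psi$ shows that $\langle S^2\rangle\le[\sigma^2+o(1)]N^2$.

Consider the spectral moments $m_j=\langle C\Psi|(H_\kappa-E_\kappa)^j|C\Psi\rangle$. We have

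$$
m_0=\langle C^2\rangle,\qquad m_1=\frac{k^2}{2}\langle S\rangle=\frac{k^2\sigma N}{2}[1+o(1)].
$$

To bound $m_3$, note that

$$
(H_\kappa-E_\kappa)C\Psi=G\Psi,\qquad G=-\nabla C\cdot\nabla-\tfrac12\nabla^2C .
$$

The unitary $e^{tG}$ moves each particle along the flow $\dot x=-k\sin kx$. Let $\mathcal E(t)$ be the expectation of $H_\kappa-E_\kappa$ in $e^{tG}\Psi$. It is smooth in $t$ by Eq. (B1).

The quadratic form of $H_\kappa-E_\kappa$ is nonnegative and vanishes on $\Psi$. Its value on $(e^{tG}-1)\Psi/t$ is therefore $\mathcal E(t)/t^2$. These vectors converge to $G\Psi$, so lower semicontinuity of the form gives $m_3\le\mathcal E''(0)/2$.

By Eqs. (B1) and (C5), the operator $H_0+sS$ contributes $O(N)$ to $\mathcal E''(0)$. The remaining contribution is $\kappa\langle\dot C^2+C\ddot C\rangle$, where $\dot C=k^2S$ and $|\ddot C|\le2k^4N$. By Eq. (C5), $\langle C\ddot C\rangle=O(N^{5/4})$. Thus

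$$
m_3\le\frac\kappa2k^4\sigma^2N^2[1+o(1)].
$$

Hölder's inequality $m_1^3\le m_0^2m_3$ now yields

$$
\langle C^2\rangle\ge\frac k2\sqrt{\frac{\sigma N}{\kappa}}\,[1-o(1)]
$$

for every fixed $\kappa>0$.

The concave function $E_\kappa$ has derivative $\langle C^2\rangle/2$ almost everywhere, and $E_{\kappa=0}=Nw(s)+O(N^{1/3})$. Integrating in $\kappa$ with Fatou's lemma gives the reverse of Eq. (C6). Hence

$$
\frac{E_\kappa-Nw(s)}{\sqrt N}\to\frac k2\sqrt{\sigma\kappa}\qquad\text{for all }\kappa>0 .
$$

The one-sided derivatives of concave functions converge wherever the limit is differentiable. This gives the formula for $\langle C^2\rangle$ and completes Eq. (6). ∎

## Appendix D: Proof of Theorem 2

By Eq. (2), $H-(H_0-vC^2/2N)$ lies between $0$ and $v/2$. For any real $y$, with $h=vy/N$,

$$
-\frac{vC^2}{2N}=-hC+\frac{Nh^2}{2v}-\frac{v}{2N}(C-y)^2.\tag{D1}
$$

Dropping the last term proves the upper bound.

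For the lower bound, put $\theta_y=(2\pi\nu)^{-1/4}e^{-(C-y)^2/4\nu}$. Then

$$
\int\theta_y^2\,dy=1,\qquad \int\theta_y^2(C-y)^2dy=\nu,\qquad
\frac12\int|\nabla\theta_y|^2dy=\frac{k^2S}{8\nu}.
$$

The IMS localization formula [23] states that

$$
\langle\Psi|H_0|\Psi\rangle=\int dy\,\langle\theta_y\Psi|H_0|\theta_y\Psi\rangle-\frac12\int dy\,\langle|\nabla\theta_y|^2\rangle .
$$

Using Eq. (D1) in each vector $\theta_y\Psi$, we find

$$
E\ge\min_h\Big[F_N(h)+\frac{Nh^2}{2v}\Big]-\frac{v\nu}{2N}-\frac{k^2N}{8\nu}.
$$

The choice $\nu=kN/(2\sqrt v)$ gives Eq. (9).

The functions $F_N/N$ are 1-Lipschitz. The minimizers therefore satisfy $|h|\le v$, and $F_N/N\to f$ uniformly on that range. This gives Eq. (10). ∎
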